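\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
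\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sEnd}{\mathcal{E}\mathit{nd}}

\begin{document}

\title{Weak Brill-Noether for all rational surfaces with $K^2>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun and Huizenga observed that an effective divisor can force every semistable sheaf of a given Chern character to have a section. We prove that this is the only obstruction to weak Brill-Noether for stable sheaves of rank at least two on any rational surface with $K^2>0$, for any polarization. This covers the blowups of the plane at up to eight points in arbitrary position, possibly infinitely near. When $K^2\geq 2$, we give a formula for all the cohomology of the general stable sheaf. Both bounds on $K^2$ are optimal. In rank two, the criterion holds on every rational surface with an effective anticanonical divisor.
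\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective rational surface with canonical class $K$, and fix an ample divisor $H$. For a Chern character $\bv$ of rank $r>0$, write $\nu(\bv)=c_1(\bv)/r$, and let $\cM_{X,H}(\bv)$ be the stack of $\mu_H$-semistable torsion-free sheaves of character $\bv$. The Gieseker semistable sheaves form an open substack, so the results below also apply to the Gieseker moduli space.

\begin{definition}
Suppose $\chi(\bv)=0$. An irreducible component of $\cM_{X,H}(\bv)$ satisfies \emph{weak Brill-Noether} if all the cohomology groups of its general sheaf vanish.
\end{definition}

G\"ottsche and Hirschowitz \cite{GH} proved that weak Brill-Noether always holds on $\PP^2$ in rank at least two. Coskun and Huizenga \cite{CH18} determined exactly when it holds on Hirzebruch surfaces. They also proved it for nef $c_1$ on del Pezzo surfaces of degree at least $4$, and gave sufficient conditions on other blowups. The cohomology of the general sheaf was later computed on Hirzebruch surfaces in \cite{CH20}, and on del Pezzo surfaces of degree at least $4$ by Levine and Zhang \cite{LZ}. Further sufficient conditions are due to Zhao \cite{Zhao}, for blowups at collinear or general points, and to Goller and Lin \cite{GL}, when $c_1$ is the class of a smooth curve and $c_2$ lies in a certain interval.

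For line bundles, Harbourne \cite{Har96,Har97} determined the cohomology on every rational surface with $K^2>0$, and more generally on every \emph{anticanonical} rational surface, meaning one on which $-K$ is effective. No general position is needed there. In this paper we solve the weak Brill-Noether problem in higher rank on every rational surface with $K^2>0$.

\subsection*{The obstruction from effective divisors}
Let $\Sigma(\bv)$ be the finite set of classes of effective divisors $C\geq 0$ with $C\cdot H\leq \nu(\bv)\cdot H$, and put
$$e(\bv)=\max\bigl(\{0\}\cup\{\chi(\bv(-C)) : C\in\Sigma(\bv)\}\bigr).$$
By Riemann-Roch,
\begin{equation}\label{eq-twist}
\chi(\bv(-C))=\chi(\bv)+r\,\bigl(p_a(C)-1-\nu(\bv)\cdot C\bigr).
\end{equation}
The following observation is from the introduction of \cite{CH18}.

\begin{proposition}\label{prop-obstruction}
If $K\cdot H<0$, then $h^0(\cE)\geq e(\bv)$ for every $\cE\in\cM_{X,H}(\bv)$.
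\end{proposition}

\begin{proof}
For $C\in\Sigma(\bv)$, semistability gives $H^2(\cE(-C))=\Hom(\cE,\OO(K+C))^*=0$. Hence $h^0(\cE)\geq h^0(\cE(-C))\geq\chi(\bv(-C))$.
\end{proof}

Our main theorem is the converse for the vanishing of $H^0$. In all the statements below, $H$ is arbitrary, $\bv$ has rank at least $2$, and $\cM$ is any irreducible component of $\cM_{X,H}(\bv)$. We say that $\cM$ is \emph{simple} if it contains a sheaf whose only endomorphisms are scalars. A component that contains a Gieseker stable sheaf is simple.

\begin{theorem}\label{thm-main}
Let $X$ be a rational surface with $K^2>0$. If $K^2=1$, assume that $\cM$ is simple. Then the general sheaf in $\cM$ has a nonzero section if and only if $e(\bv)>0$.

In particular, suppose that $\chi(\bv)=0$ and $\nu(\bv)\cdot H\geq\frac12K\cdot H$. Then $\cM$ satisfies weak Brill-Noether if and only if
$$\nu(\bv)\cdot C\geq p_a(C)-1\qquad\text{for all } C\in\Sigma(\bv).$$
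\end{theorem}

The inequality $\nu(\bv)\cdot H\geq\frac12K\cdot H$ can always be arranged by Serre duality, and it makes $H^2$ vanish. The theorem extends the classification in \cite[Theorem 1.4]{CH18} from $K^2=8$ to all positive values of $K^2$. The surface may contain curves of arbitrarily negative self-intersection, and $-K$ need not be nef. We also do not assume Walter's condition $H\cdot(K+F)<0$ for a ruling $F$.

When $K^2\geq2$, the bound in Proposition \ref{prop-obstruction} is attained.

\begin{theorem}\label{thm-formula}
Let $X$ be a rational surface with $K^2\geq2$. If $K^2=2$, assume that $\cM$ is simple. Then the general $\cE\in\cM$ has $h^0(\cE)=e(\bv)$.
\end{theorem}

Applied to the Serre dual character, the theorem also computes $h^2$, and therefore $h^1$. For nef first Chern classes we obtain the following extension of \cite[Theorem 1.6]{CH18}.

\begin{corollary}\label{cor-nef}
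Suppose that $c_1(\bv)$ is nef. In the setting of Theorem \ref{thm-main}, if $\chi(\bv)=0$, then $\cM$ satisfies weak Brill-Noether. In the setting of Theorem \ref{thm-formula}, the general sheaf in $\cM$ has at most one nonzero cohomology group, for any value of $\chi(\bv)$.
\end{corollary}

One might hope that these theorems hold on all rational surfaces, or at least on all anticanonical ones. Our last result determines how far they extend in terms of $K^2$.

\begin{theorem}\label{thm-sharp}
\begin{enumerate}
\item In rank $2$, the conclusion of Theorem \ref{thm-main} holds for every component on every anticanonical rational surface.
\item For each $d\leq0$, the conclusion of Theorem \ref{thm-main} fails for a moduli space of $\mu_H$-stable bundles of rank $3$ with $\chi=0$ on an anticanonical rational surface with $K^2=d$.
\item The conclusion of Theorem \ref{thm-formula} fails for a component containing a $\mu_H$-stable bundle of rank $2$ on a del Pezzo surface with $K^2=1$.
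\end{enumerate}
\end{theorem}

When $K^2=1$ we therefore decide whether $h^0$ vanishes, but we do not give a formula for its value.

The proofs in \cite{CH18,CH20,LZ,Zhao} construct prioritary sheaves with known cohomology and then apply Walter's irreducibility theorem \cite{Walter}. We work with the general bundle $\cE$ directly. After a twist, no section of $\cE$ vanishes on a curve. The Petri map of classical Brill-Noether theory then shows that a canonical subsheaf $\cE^+$ satisfies $\chi(\cE^+)=h^0(\cE)$. This subsheaf survives when $X$ is deformed to a del Pezzo surface, where a dimension count shows that the corresponding quotient has no cohomology. Counting extensions to constrain the subobjects of a general object is an idea of Dr\'ezet and Le Potier \cite{DLP} and Schofield \cite{Schofield}. The difficulty here is that the quotient may be unstable, and Proposition \ref{prop-dimension} addresses it.

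\subsection*{The organization of the paper}
In \S\ref{sec-prelim} we fix notation and recall facts about stacks of sheaves. In \S\ref{sec-sections} we study sections of general bundles on anticanonical surfaces and settle rank two. Del Pezzo surfaces are treated in \S\ref{sec-delPezzo}. Theorems \ref{thm-main} and \ref{thm-formula} and Corollary \ref{cor-nef} are proved in \S\ref{sec-positive}. The counterexamples are in \S\ref{sec-examples}.

\section{Preliminaries}\label{sec-prelim}

From now on $X$ is an anticanonical rational surface, so $K\cdot H<0$. Riemann-Roch gives $h^0(-K)\geq K^2+1$ on any rational surface, so those with $K^2\geq0$ are anticanonical. We also write $K$ for the canonical line bundle.

\subsection*{Riemann-Roch}
For coherent sheaves $\cA$ and $\cB$ we have $\chi(\cA(K))=\chi(\cA)+c_1(\cA)\cdot K$ and
\begin{equation}\label{eq-RR}
\chi(\cA,\cB)=r(\cB)\chi(\cA(K))+r(\cA)\chi(\cB)-r(\cA)r(\cB)-c_1(\cA)\cdot c_1(\cB).
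\end{equation}

\begin{lemma}\label{lem-rational}
Let $C$ be an effective divisor with $h^0(\OO_C)=1$ and $h^1(\OO_C)=0$. Then $h^0(\OO(C))\geq-K\cdot C$. If $K^2+K\cdot C>0$, then $-K-C$ is the class of a nonzero effective divisor. In that case $\Hom(\cE,\cE(K+C))=0$ for every $\mu_H$-semistable sheaf $\cE$.
\end{lemma}

\begin{proof}
Since $C^2+K\cdot C=-2$, we have $\chi(\OO(C))=-K\cdot C$ and $\chi(\OO(-K-C))=K^2+K\cdot C$. Moreover $h^2(\OO(C))=0$, and $h^0(K+C)=h^1(\OO_C)=0$. Thus $K+C\neq0$. As $-K$ is effective, we also get $h^2(-K-C)=h^0(2K+C)=0$. The last assertion follows by comparing slopes.
\end{proof}

\subsection*{Stacks of sheaves}
Our general reference is \cite{HL}. A coherent sheaf $\cA$ is \emph{unobstructed} if $\Ext^2(\cA,\cA)=0$. At such a sheaf the stack of coherent sheaves is smooth of dimension $-\chi(\cA,\cA)$. Since $K\cdot H<0$, every $\mu_H$-semistable sheaf is unobstructed. If such a sheaf has a section, then its $H^2$ vanishes.

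For $r\geq2$, the general sheaf in $\cM$ is locally free. Indeed, if $\cE^{**}/\cE$ has length $\ell$, then $\cE^{**}$ varies in a stack of dimension $-\chi(\bv,\bv)-2r\ell$, and its quotients of length $\ell$ depend on $(r+1)\ell$ parameters \cite[Theorem 6.A.1]{HL}.

A \emph{very general} bundle is a member of a component $\cM$, of rank at least $2$, that lies outside a suitable countable union of proper closed substacks. Since $\Pic X$ is countable, we may assume that all twists of a very general bundle are again very general. By semicontinuity, it suffices to prove our theorems for very general bundles.

\begin{lemma}\label{lem-extensions}
Let $\bv=\ba+\bb$. Let $\cA$ and $\cB$ range over open substacks of the stack of coherent sheaves, with characters $\ba$ and $\bb$ and with dimensions at most $-\chi(\ba,\ba)$ and $-\chi(\bb,\bb)$. The sheaves $\cE$ that fit into an extension
$$0\to\cA\to\cE\to\cB\to0\qquad\text{with}\quad\Ext^2(\cB,\cA)=0$$
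lie in countably many locally closed substacks of dimension at most $-\chi(\bv,\bv)+\chi(\ba,\bb)$.
\end{lemma}

\begin{proof}
Over a pair $(\cA,\cB)$, the stack of extensions has dimension
$$\dim\Ext^1(\cB,\cA)-\dim\Hom(\cB,\cA)=-\chi(\bb,\ba).$$
The map sending an extension to its middle term is representable, so its image has dimension at most $-\chi(\ba,\ba)-\chi(\bb,\bb)-\chi(\bb,\ba)$.
\end{proof}

\section{Sections of general bundles}\label{sec-sections}

In this section $X$ is any anticanonical rational surface. We begin with the vanishing of the Petri map.

\begin{lemma}\label{lem-petri}
Let $\cE$ be very general and let $s\in H^0(\cE)$. Then the map
$$\Ext^1(\cE,K)\to\Ext^1(\cE,\cE(K))$$
induced by $s$ is zero.
\end{lemma}

\begin{proof}
The stack $\cM$ is smooth and $h^0$ is constant near $\cE$, so $s$ extends along every first order deformation. That is, $\xi\circ s=0$ in $H^1(\cE)$ for all $\xi\in\Ext^1(\cE,\cE)$. For $\eta\in\Ext^1(\cE,K)$, the Serre pairing of $\xi$ with $s\circ\eta$ equals $\pm\,\eta\circ\xi\circ s=0$. Hence $s\circ\eta=0$.
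\end{proof}

\begin{corollary}\label{cor-lift}
Let $\cE$ be very general and let $C$ be a nonzero effective divisor. For any $s\in H^0(\cE)$ and $w:\cE\to\omega_C$, the map $s\otimes w:\cE\to\cE\otimes\omega_C$ lifts to a map $\cE\to\cE(K+C)$.
\end{corollary}

\begin{proof}
Let $\eta\in\Ext^1(\cE,K)$ be the pullback by $w$ of $0\to K\to\OO(K+C)\to\omega_C\to0$. The obstruction to lifting $s\otimes w$ is $s\circ\eta$, which vanishes.
\end{proof}

Next we isolate the part of a sheaf that is built from sections. Given a coherent sheaf $\cA$, let $\cA_0$ be its torsion subsheaf. Let $\cA_{i+1}/\cA_i$ be the saturation in $\cA/\cA_i$ of the subsheaf generated by global sections. This chain stabilizes at a subsheaf $\cA^+$. The quotient $\cA^-=\cA/\cA^+$ is torsion-free or zero, and it has no sections.

\begin{lemma}\label{lem-plus}
If $\cB$ is torsion-free and $H^0(\cB)=0$, then $\Hom(\cA^+,\cB)=0$. If $\cA$ is torsion-free, then $c_1(\cA^+)$ is effective or zero, and $\dim\Hom(\cA^+,\OO)\leq r(\cA^+)$.
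\end{lemma}

\begin{proof}
Each $\cA_{i+1}/\cA_i$ contains a trivial bundle with torsion quotient. The assertions are clear for such sheaves, and they are preserved by extensions.
\end{proof}

\begin{definition}
A vector bundle $\cE$ is \emph{minimal} if $H^0(\cE)\neq0$ and $H^0(\cE(-C))=0$ for every nonzero effective divisor $C$.
\end{definition}

\begin{lemma}\label{lem-reduction}
Let $\cE\in\cM_{X,H}(\bv)$ be a bundle with $H^0(\cE)\neq0$. If $H^1$ vanishes for every minimal twist of $\cE$, then $e(\bv)>0$.
\end{lemma}

\begin{proof}
By semistability, every $C\geq0$ with $H^0(\cE(-C))\neq0$ lies in $\Sigma(\bv)$. Choose one with $C\cdot H$ maximal. Then $\cE(-C)$ is minimal, so $\chi(\cE(-C))=h^0(\cE(-C))>0$.
\end{proof}

\begin{proposition}\label{prop-minimal}
Let $\cE$ be very general and minimal.
\begin{enumerate}
\item We have $H^1(\cE^+)=H^2(\cE^+)=0$. In particular, $\chi(\cE^+)=h^0(\cE)$.
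\item We have $\Ext^2(\cE^+,\cE^+)=\Ext^2(\cE^-,\cE^+)=0$.
\item If $\cE$ has rank $2$, then $H^1(\cE)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be a nonzero section and let $\cQ$ be its cokernel. Since $s$ vanishes on no curve, $\cQ$ is torsion-free. Minimality gives $H^0(\cE(K))=0$, and $H^1(K)=0$, so $H^0(\cQ(K))=0$. By Lemma \ref{lem-petri}, the connecting map
\begin{equation}\label{eq-connect}
\Hom(\cE,\cQ(K))\to\Ext^1(\cE,K)
\end{equation}
is surjective. Every map $\cE\to\cQ(K)$ vanishes on $\cE^+$ by Lemma \ref{lem-plus}. Hence the restriction $\Ext^1(\cE,K)\to\Ext^1(\cE^+,K)$ is zero. Its dual $H^1(\cE^+)\to H^1(\cE)$ is injective because $H^0(\cE^-)=0$. Therefore $H^1(\cE^+)=0$.

The sheaves $K$, $\cE^+(K)$ and $\cE^-(K)$ are torsion-free and have no sections. Lemma \ref{lem-plus} and Serre duality give the remaining vanishings in (1) and (2).

If $\cE$ has rank $2$, then $\cQ\subset\det\cE$ and $\cE^*\otimes\det\cE\cong\cE$. Thus $\Hom(\cE,\cQ(K))\subset H^0(\cE(K))=0$, and (3) follows from the surjectivity of \eqref{eq-connect}.
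\end{proof}

Part (3), Lemma \ref{lem-reduction} and Proposition \ref{prop-obstruction} prove Theorem \ref{thm-sharp}(1).

\section{Del Pezzo surfaces}\label{sec-delPezzo}

In this section $X$ is a del Pezzo surface. We show that very general minimal bundles of every rank have no $H^1$.

Fix a finite set $\Gamma$ of smooth rational curves that span the cone of curves. For $K^2\leq7$ we take the $(-1)$-curves. On $\FF_0$ and $\FF_1$ we take a fiber and a section of minimal self-intersection, and on $\PP^2$ we take a line. Every $R\in\Gamma$ has $K^2+K\cdot R>0$, except that $K^2+K\cdot R=0$ when $K^2=1$.

\subsection{Restriction to rational curves}
A bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one. In the second case of the next lemma we restrict to an anticanonical curve, following Kuleshov and Orlov \cite{KO}.

\begin{lemma}\label{lem-balanced}
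Let $R\subset X$ be a smooth rational curve. Assume either that $K^2+K\cdot R>0$, or that $K^2+K\cdot R=0$, $K^2\leq2$ and $\cM$ is simple. Then the general $\cE\in\cM$ is balanced on $R$.
\end{lemma}

\begin{proof}
Put $\alpha=K+R$. It suffices to show that $\Hom(\cE,\cE(\alpha))=0$. Indeed, then $\Ext^2(\cE,\cE(-R))=0$, so every deformation of $\cE|_R$ is induced by a deformation of $\cE$ (compare \cite[Lemma 4]{Walter}). In the first case the vanishing is Lemma \ref{lem-rational}.

In the second case, $\alpha\cdot K=0$ and $\alpha^2=-2$. We first find a smooth $D\in|-K|$ such that $\OO_D(\alpha)$ is not torsion. A nonintegral member of $|-K|$ is a sum of two $(-1)$-curves, so there are only finitely many. Blowing up the base points of a general pencil in $|-K|$ therefore gives an elliptic fibration with integral fibers. If a nonzero multiple of $\alpha$ were trivial on infinitely many fibers, it would be a multiple of the fiber class. This contradicts $\alpha^2=-2$, so a very general member $D$ of the pencil works.

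Riemann-Roch gives $\chi(\OO(-K-\alpha))=K^2>0$. The class $-K-\alpha$ has positive anticanonical degree, so it is effective and nonzero. Thus $\Hom(\cE,\cE(\alpha+K))=0$ by semistability, and
$$\Hom(\cE,\cE(\alpha))\subset\Hom(\cE|_D,\cE|_D(\alpha)).$$
For simple $\cE$ we have $H^2(\sEnd_0(\cE)(-D))=H^0(\sEnd_0(\cE))^*=0$, where $\sEnd_0$ denotes traceless endomorphisms. Hence the general $\cE$ restricts to a general point of the irreducible stack of rank $r$ bundles on $D$ with determinant $\OO_D(c_1(\bv))$. By \cite{Atiyah}, this stack contains a bundle $U^{\oplus m}$ with $U$ stable. The stable bundles $U$ and $U(\alpha)$ have the same rank and degree but different determinants, so $\Hom(U,U(\alpha))=0$. We conclude by semicontinuity.
\end{proof}

\subsection{A dimension bound}
Call a coherent sheaf $\cA$ \emph{positive} if $\Hom(\cA,\OO_R(-1))=0$ for all $R\in\Gamma$. This is an open condition. It is preserved by quotients, by extensions, and by twisting by $-K$.

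A positive torsion-free sheaf $\cA$ has nef first Chern class, since the locally free part of each $\cA|_R$ has no negative summand. It also has $H^2(\cA)=0$. Otherwise the image of a nonzero map $\cA\to K$ would be positive and of negative $H$-degree.

Let $\cU(\bb)$ be the open substack of torsion-free sheaves $\cB$ of character $\bb$ such that $H^0(\cB)=0$ and $\cB(-K)$ is positive. No stability condition is imposed.

\begin{proposition}\label{prop-dimension}
We have $\dim\cU(\bb)\leq-\chi(\bb,\bb)$.
\end{proposition}

\begin{proof}
We use induction on the rank. Let $\cB\in\cU(\bb)$. Set $\cB^{(0)}=0$, and let $\cB^{(i+1)}/\cB^{(i)}$ be the sum of the images of all maps $\cB(-K)\to\cB/\cB^{(i)}$. The chain stabilizes at a subsheaf $\cB_1$. We obtain
$$0\to\cB_1\to\cB\to\cB_2\to0,\qquad\Hom(\cB(-K),\cB_2)=0,$$
where $\cB_1$ is an iterated extension of quotients of $\cB(-K)$. In particular, $\Hom(\cB_1,\cB_2)=0$. The sheaf $\cB_2$ may have torsion.

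\smallskip
\noindent\emph{Step 1: The two terms.}
We have $\Ext^2(\cB_2,\cB_2)^*=\Hom(\cB_2(-K),\cB_2)=0$, so $\cB_2$ is unobstructed. This gives the required bound on the locus where $\cB_1=0$. Assume from now on that $\cB_1\neq0$.

The sheaf $\cB_1$ is positive and torsion-free and has no sections, so it lies in $\cU(\ch\cB_1)$. By comparing slopes, $\cB(-K)$ has no nonzero map to the last factor of the $\mu_H$-Harder-Narasimhan filtration of $\cB$. Hence neither does $\cB_1$, and $r(\cB_1)<r(\cB)$. So the induction hypothesis applies to $\cU(\ch\cB_1)$.

\smallskip
\noindent\emph{Step 2: $\Ext^2(\cB_2,\cB_1)=0$.}
Since $\Hom(\cB(-K),\cB_2)=0$, the sheaf $\cB_2$ has no zero-dimensional subsheaf. The system $|-K|$ has no fixed component, so a general member gives an injection $\cB_2(K)\to\cB_2$. Thus $\Hom(\cB_1,\cB_2(K))=0$.

\smallskip
\noindent\emph{Step 3: $\chi(\cB_1,\cB_2)\leq0$.}
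Put $\cN=\cB_2(-K)$, which is positive. By Serre duality,
$$\chi(\cB_1,\cB_2)=\chi(\cN^+,\cB_1)+\chi(\cN^-,\cB_1).$$
Lemma \ref{lem-plus} gives $\Hom(\cN^+,\cB_1)=0$. Also
$$\Ext^2(\cN^+,\cB_1)^*=\Hom(\cB_1,\cN^+(K))\subset\Hom(\cB_1,\cB_2)=0.$$
So the first term is at most zero. The sheaves $\cN^-$ and $\cB_1$ are positive and torsion-free and have no sections. They therefore have nef first Chern classes and nonpositive Euler characteristics, and $\chi(\cN^-(K))\leq\chi(\cN^-)\leq0$. By \eqref{eq-RR}, the second term is also at most zero.

\smallskip
The proposition now follows from Lemma \ref{lem-extensions}.
\end{proof}

\subsection{Minimal bundles}

\begin{proposition}\label{prop-delPezzo}
Let $X$ be a del Pezzo surface. If $K^2=1$, assume that $\cM$ is simple. If $\cE\in\cM$ is very general and minimal, then $H^1(\cE)=0$.
\end{proposition}

\begin{proof}
Write $\cG=\cE^+$ and $\cB=\cE^-$. By Proposition \ref{prop-minimal}, $H^1(\cE)=H^1(\cB)$, so we may assume $\cB\neq0$. Since $H^0(\cB)=H^2(\cB)=0$, it suffices to prove that $\chi(\cB)\geq0$.

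For $R\in\Gamma$, the bundle $\cE|_R$ is balanced by Lemma \ref{lem-balanced}, and it has a nonzero section by minimality. So its summands have degree at least $-1$. Hence $\cE(-K)$ and $\cB(-K)$ are positive, and $\cB\in\cU(\ch\cB)$.

By Propositions \ref{prop-minimal}(2) and \ref{prop-dimension}, Lemma \ref{lem-extensions} applies to $0\to\cG\to\cE\to\cB\to0$. As $\cE$ is very general in a stack of dimension $-\chi(\bv,\bv)$, we conclude that $\chi(\cG,\cB)\geq0$. By \eqref{eq-RR},
\begin{align}
r(\cG)\chi(\cB)&\geq c_1(\cG)\cdot c_1(\cB)+r(\cB)\bigl(r(\cG)-\chi(\cG(K))\bigr)\label{eq-first}\\
&=c_1(\cG)\cdot c_1(\cB(-K))+r(\cB)\bigl(r(\cG)-\chi(\cG)\bigr).\label{eq-second}
\end{align}
Recall from Lemma \ref{lem-plus} that $c_1(\cG)$ is effective or zero.

\smallskip
\noindent\emph{Case 1: $\cE$ is positive.}
Then $c_1(\cB)$ is nef. Since $H^0(\cG(K))=0$, we have
$$\chi(\cG(K))\leq h^2(\cG(K))=\dim\Hom(\cG,\OO)\leq r(\cG).$$
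So the right side of \eqref{eq-first} is nonnegative.

\smallskip
\noindent\emph{Case 2: $\cE$ is not positive.}
Then $\cE|_R\cong\OO_R^{a}\oplus\OO_R(-1)^{b}$ for some $R\in\Gamma$. The restriction $H^0(\cE)\to H^0(\cE|_R)$ is injective by minimality. A basis of $H^0(\cE)$ is therefore linearly independent at each point of $R$, hence at the general point of $X$. Thus $\chi(\cG)=h^0(\cE)\leq r(\cG)$. Since $c_1(\cB(-K))$ is nef, \eqref{eq-second} is nonnegative.
\end{proof}

\section{Rational surfaces with $K^2>0$}\label{sec-positive}

In this section $X$ is any rational surface with $K^2>0$.

\subsection{Deformation to a del Pezzo surface}
Either $X=\PP^2$, or $X$ is obtained from a Hirzebruch surface by at most seven blowups. Deform the Hirzebruch surface to $\FF_0$ or $\FF_1$, and move the centers of the blowups into general position. This gives a smooth projective family $\cX\to T$ over a smooth irreducible curve, with $X_0=X$ and with $X_t$ a del Pezzo surface for $t\neq0$. Every line bundle on $X$ extends to $\cX$, and this identifies the Picard groups of the fibers. After shrinking $T$, the class $H$ is ample on every fiber.

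The relative stack of coherent sheaves on $\cX/T$ is smooth over $T$ at unobstructed sheaves, and $\mu_H$-semistability is open. Choose a smooth chart $S$ of this stack at a vector bundle in $\cM$. After shrinking, we may assume the following:
\begin{itemize}
\item $S\to T$ is smooth, and $S$ and its fiber $S_0$ are irreducible varieties;
\item the sheaves $\cE_y$, $y\in S$, are $\mu_H$-semistable bundles;
\item the $\cE_y$ are simple if $\cM$ is simple.
\end{itemize}
Twisting this family gives charts for all twists of $\cM$. Our very general bundle will be $\cE=\cE_x$ for a very general point $x\in S_0$.

\begin{lemma}\label{lem-persist}
Let $\cG\subset\cE$ be a saturated subsheaf with $\Ext^2(\cE/\cG,\cG)=0$. Then, for general $y\in S$, the bundle $\cE_y$ has a saturated subsheaf $\cG_y$ with $\ch\cG_y=\ch\cG$ and $h^2(\cG_y)\leq h^2(\cG)$.
\end{lemma}

\begin{proof}
Say that a sheaf on $X$ \emph{extends} if it is the central fiber of a flat family of sheaves on $\cX$ over an \'etale neighborhood of $0\in T$. Unobstructed sheaves extend. If $\cA$ and $\cB$ extend and $\Ext^2(\cB,\cA)=0$, then every class in $\Ext^1(\cB,\cA)$ extends, by cohomology and base change.

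If $\cA$ is the first step of the $\mu_H$-Harder-Narasimhan filtration of a torsion-free sheaf and $\cB$ is the quotient, then $\Ext^2(\cB,\cA)=\Hom(\cA,\cB(K))^*=0$. By induction on the rank, every torsion-free sheaf extends. Hence the whole sequence $0\to\cG\to\cE\to\cE/\cG\to0$ extends. Since $S$ is a smooth chart, the middle term is induced, after a further \'etale base change, by a map to $S$ that passes through $x$.

It follows that the quotient $\cE\to\cE/\cG$ lies on an irreducible component $Q$ of the relative Quot scheme over $S$ that dominates $T$. The image $Z\subset S$ of $Q$ is closed and irreducible. The relative Quot scheme has only countably many components and $x\in Z$ is very general in $S_0$, so $Z\supset S_0$. But $S_0$ is a divisor in $S$ and $Z\neq S_0$. Therefore $Z=S$. A general point of $Q$ gives the required subsheaf, by openness of torsion-freeness and by semicontinuity.
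\end{proof}

\begin{proposition}\label{prop-positive}
If $K^2=1$, assume that $\cM$ is simple. If $\cE\in\cM$ is very general and minimal, then $H^1(\cE)=0$.
\end{proposition}

\begin{proof}
Choose $t\in T$ very general, and then $y$ very general in a component of $S_t$. Then $\cE_y$ is a very general bundle on the del Pezzo surface $X_t$. By Proposition \ref{prop-minimal}, we may apply Lemma \ref{lem-persist} to $\cG=\cE^+$. Since $h^2(\cG_y)=0$, we obtain
$$h^0(\cE_y)\geq\chi(\cG_y)=\chi(\cE^+)=h^0(\cE)>0.$$
As $t$ is very general, a nonzero effective class $C$ on $X_t$ is also effective on $X$. So $H^0(\cE(-C))=0$, and $H^0(\cE_y(-C))=0$ by semicontinuity. Thus $\cE_y$ is minimal. Proposition \ref{prop-delPezzo} now gives
$$\chi(\cE)=\chi(\cE_y)=h^0(\cE_y)\geq h^0(\cE).$$
Since $H^2(\cE)=0$, this forces $H^1(\cE)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The first assertion follows from Proposition \ref{prop-obstruction}, Lemma \ref{lem-reduction} and Proposition \ref{prop-positive}. For the second, $H^2(\cE)=0$ by semistability and $\chi(\cE)=0$. So weak Brill-Noether is equivalent to $e(\bv)=0$. Now use \eqref{eq-twist}.
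\end{proof}

\begin{remark}
When $K^2=1$, components of strictly Gieseker semistable sheaves reduce to their stable factors. Suppose $\chi(\bv)=0$ and $\nu(\bv)\cdot H\geq\frac12K\cdot H$. The Jordan-H\"older factors have $\chi=0$ and $H^2=0$, so a sheaf has no cohomology exactly when none of its factors does. The factors can be deformed independently, because the groups $\Ext^2$ between them vanish. Theorem \ref{thm-main} applies to the factors of rank at least two, and \cite[Proposition 1.2]{CH18} applies to those of rank one.
\end{remark}

\subsection{The number of sections}
We now prove Theorem \ref{thm-formula}. The case $K^2=2$ needs one more consequence of Lemma \ref{lem-persist}.

\begin{lemma}\label{lem-ruling}
Suppose that $K^2=2$ and $\cM$ is simple. Let $\cE\in\cM$ be very general, and let $F$ be a general fiber of a morphism $X\to\PP^1$ with general fiber $\PP^1$. Then $H^0(\cE|_F)=0$ or $H^1(\cE|_F)=0$.
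\end{lemma}

\begin{proof}
Suppose not, so that $\cE|_F$ has a summand of degree at least $0$ and a summand of degree at most $-2$. Let $\cG_n\subset\cE$ be the saturated subsheaf that restricts on the generic fiber to the sum of the summands of degree at least $n$. Restriction to $F$ shows that $\Hom(\cG_n,(\cE/\cG_n)(K))=0$, so Lemma \ref{lem-persist} applies to $\cG_0$ and $\cG_{-1}$. Thus the general $\cE_y$ has a nonzero subsheaf with $\nu\cdot F\geq0$ and a nonzero torsion-free quotient with $\nu\cdot F\leq-2$.

Since $H^1(\OO(F))=0$, the pencil $|F|$ deforms to a base point free pencil of rational curves on $X_t$. The bundle $\cE_y$ is then unbalanced on the general member of this pencil. As $K^2+K\cdot F=0$, this contradicts Lemma \ref{lem-balanced}.
\end{proof}

A \emph{fixed curve} of a bundle is a curve along which all its sections vanish.

\begin{proposition}\label{prop-fixed}
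Assume the hypotheses of Theorem \ref{thm-formula}. If a very general $\cE\in\cM$ has a nonzero section and no fixed curve, then $H^1(\cE)=0$.
\end{proposition}

\begin{proof}
We argue for all twists of $\cE$ at once, by induction on $h^0(\cE)$. By Proposition \ref{prop-positive}, we may assume that $\cE$ is not minimal. Suppose that $H^1(\cE)\neq0$.

\smallskip
\noindent\emph{Step 1: The choice of a divisor.}
Choose a nonzero effective divisor $C$ with $h^0(\cE(-C))$ maximal and, subject to this, with $C\cdot H$ maximal. Then $0<h^0(\cE(-C))<h^0(\cE)$, and $\cE(-C)$ has no fixed curve. By induction $H^1(\cE(-C))=0$, and $H^2(\cE(-C))=0$ by semistability. Therefore
\begin{equation}\label{eq-h1}
H^1(\cE|_{C'})\cong H^1(\cE)\neq0\qquad\text{for every } C'\in|C|.
\end{equation}
We claim that
\begin{equation}\label{eq-rigid}
h^0(\OO(Z))=1\quad\text{whenever } C\sim A+Z \text{ with } A>0 \text{ and } Z\geq0.
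\end{equation}
Indeed, by maximality every section of $\cE(-A)$ vanishes on $Z$. Choose a section $u$ of $\cE(-C)$ that vanishes on no component of $Z$. For any $z\in H^0(\OO(Z))$, the section $zu$ of $\cE(-A)$ vanishes on $Z$, and hence so does $z$. This proves \eqref{eq-rigid}.

Fix a section $s$ of $\cE$ that vanishes on no component of $C$. Since $h^0(-K)\geq2$, \eqref{eq-rigid} shows that either $C\sim-K$ or $K+C$ is not effective.

\smallskip
\noindent\emph{Step 2: The case $C\sim-K$.}
If $K^2\geq3$, apply Lemma \ref{lem-rational} to a smooth fiber of a ruling, or to a line if $X=\PP^2$. The result contradicts \eqref{eq-rigid}. So $K^2=2$ and $\cE$ is simple.

By \eqref{eq-h1} and duality, there is a nonzero map $w:\cE\to\omega_C\cong\OO_C$. The map $s\otimes w$ is nonzero and has rank at most one at each point. By Corollary \ref{cor-lift}, it is the restriction of a scalar endomorphism of $\cE$. This is impossible because $r\geq2$.

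\smallskip
\noindent\emph{Step 3: In the remaining case, $C$ moves and has genus zero.}
Now $h^1(\OO_C)=h^0(K+C)=0$. Let $C_0\leq C$ be a smallest effective divisor that admits a nonzero map $w:\cE\to\omega_{C_0}$. One exists by \eqref{eq-h1}, and $h^1(\OO_{C_0})=0$.

For each irreducible component $A$ of $C_0$, the kernel of $\omega_{C_0}\to\omega_{C_0}|_A$ is $\omega_{C_0-A}$. So $w$ is surjective at the generic point of every component. If $f\in H^0(\OO_{C_0})$ vanishes on $A$, then $fw$ maps into $\omega_{C_0-A}$. Hence $fw=0$, and therefore $f=0$. This shows that $h^0(\OO_{C_0})=1$.

By Corollary \ref{cor-lift}, $s\otimes w$ lifts to a nonzero map $\cE\to\cE(K+C_0)$. Lemma \ref{lem-rational} then gives
$$h^0(\OO(C_0))\geq-K\cdot C_0\geq K^2\geq2.$$
By \eqref{eq-rigid}, $C_0=C$. Thus $C$ moves, $p_a(C)=0$, and $C^2+2=-K\cdot C\geq K^2$.

\smallskip
\noindent\emph{Step 4: Conclusion of the proof.}
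An integral curve through a very general point $p\in X$ moves in its linear system. By \eqref{eq-rigid}, every member of $|C|$ through $p$ is therefore integral, hence a smooth rational curve. Restricting to such a member shows that $|C|$ is base point free and $h^0(\OO(C))=C^2+2$.

If $C^2\geq2$, some member of $|C|$ is singular at $p$, a contradiction. If $C^2=1$, then $|C|$ defines a birational morphism to $\PP^2$. Since $K^2\leq3$, this morphism contracts a curve $A$. Then $h^0(\OO(C-A))\geq2$, contradicting \eqref{eq-rigid}. Finally, if $C^2=0$, then $K^2=2$ and $|C|$ is a ruling. On its general fiber, $\cE$ has nonzero $H^0$, and it has nonzero $H^1$ by \eqref{eq-h1}. This contradicts Lemma \ref{lem-ruling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
By Proposition \ref{prop-obstruction}, it suffices to prove that $h^0(\cE)\leq e(\bv)$ for very general $\cE$ with $H^0(\cE)\neq0$. Let $Z\geq0$ be the largest divisor on which all sections vanish. Then $Z\in\Sigma(\bv)$, and $\cE(-Z)$ has no fixed curve. Proposition \ref{prop-fixed} gives $h^0(\cE)=h^0(\cE(-Z))=\chi(\bv(-Z))\leq e(\bv)$.
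\end{proof}

\subsection{Nef first Chern classes}
We use Harbourne's theorem \cite{Har96} that a nef line bundle on a rational surface with $K^2>0$ has no higher cohomology.

\begin{proof}[Proof of Corollary \ref{cor-nef}]
Write $\nu=\nu(\bv)$. Since $\nu\cdot H\geq0$, the sheaves in $\cM$ have $H^2=0$. We show that $\nu\cdot C\geq p_a(C)-1$ for all $C\in\Sigma(\bv)$. Then $e(\bv)=\max\{0,\chi(\bv)\}$ by \eqref{eq-twist}, and both assertions follow.

Suppose that $C\in\Sigma(\bv)$ violates the inequality. Then $p_a(C)\geq2$, and $h^0(K+C)\geq p_a(C)$ by Riemann-Roch. The moving part $M$ of $|K+C|$ is nef, so
$$p_a(M-K)=\chi(\OO(M))=h^0(K+C)\geq p_a(C).$$
The classes $M-K$ and $C-(M-K)$ are effective or zero. Hence $M-K$ also lies in $\Sigma(\bv)$ and violates the inequality. We may therefore assume that $C=M-K$.

Put $P=\nu-C-\frac12K$. Then $P\cdot H>0$ and
$$P^2=\left(\nu-\tfrac12K\right)^2+2\bigl(p_a(C)-1-\nu\cdot C\bigr)>0.$$
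The classes $M$ and $-K$ lie in the closure of the positive cone, so $P\cdot C\geq0$ by the Hodge index theorem. This gives
$$\nu\cdot C\geq\left(M-\tfrac12K\right)\cdot(M-K)\geq\tfrac12M\cdot(M-K)=p_a(C)-1,$$
a contradiction.
\end{proof}

\section{Sharpness of the bounds}\label{sec-examples}

In this section we prove parts (2) and (3) of Theorem \ref{thm-sharp}. Let $\pi:X\to\PP^2$ be the blowup at distinct points $p_1,\dots,p_k$, with exceptional curves $E_i$, and let $L$ be the pullback of a line. Put
$$\zeta=L-2E_1,\qquad\cV=\pi^*\bigl(T_{\PP^2}(-1)\bigr)\otimes\OO(-E_1).$$
The section of $T_{\PP^2}(-1)$ that vanishes at $p_1$ gives an exact sequence
\begin{equation}\label{eq-V}
0\to\OO\to\cV\to\OO(\zeta)\to0.
\end{equation}
Here $\zeta^2=-3$ and $\zeta\cdot K=-1$. Neither $\OO(\zeta)$ nor $\cV^*\cong\cV(-\zeta)$ has any cohomology; the latter has the same cohomology as $\Omega_{\PP^2}(1)$. Like $T_{\PP^2}$, the bundle $\cV$ is simple and has $\Ext^i(\cV,\cV)=0$ for $i>0$.

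We use the following standard fact. If a bundle is slope stable for an integral nef class $N$, then it is slope stable for $N+\epsilon A$, where $A$ is ample and $0<\epsilon\ll1$. This holds because the $N$-slopes of its subsheaves have bounded denominators and their $A$-slopes are bounded above.

\begin{example}[$K^2=1$]\label{ex-one}
Take eight general points. The bundle $\cV$ is $\mu_H$-stable for ample $H$ near the ray of $L$. The class
$$F=\zeta-K=4L-3E_1-E_2-\cdots-E_8$$
has $F^2=0$ and $K\cdot F=-2$, so it defines a ruling of the del Pezzo surface $X$. The bundle $\cE=\cV(F)$ is rigid, so it is the general sheaf in its component. It fits into
$$0\to\OO(F)\to\cE\to\OO(K+2F)\to0.$$
The quotient has no sections and has Euler characteristic $-1$. Thus $h^0(\cE)=2$, $\chi(\cE)=1$, and $\cE$ has no fixed curve. For nonzero $C\in\Sigma(\ch\cE)$ we get $\chi(\cE(-C))\leq h^0(\cE(-C))\leq1$. Hence $e(\ch\cE)=1<h^0(\cE)$, which proves Theorem \ref{thm-sharp}(3). This behavior of the tangent bundle on rulings already appears in the work of Fitchett, Harbourne and Holay \cite{FHH} on eight general fat points.
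\end{example}

\begin{example}[$K^2\leq0$]\label{ex-zero}
Take any nine distinct points on a smooth cubic, and let $D\in|-K|$ be its proper transform. Then $D$ is nef and $D^2=0$. We imitate on $X$ Atiyah's construction \cite{Atiyah} of stable bundles on $D$ by iterated extensions.

Since $H^0(\cV^*)=0$ and $H^1(\cV^*(K))=H^1(\cV)^*=0$, we have $H^0(\cV^*|_D)=0$. So \eqref{eq-V} does not split on $D$, and $\cV|_D$ is stable of rank $2$ and degree $1$.

Let $\cN=\OO(\zeta+K)$. It has degree $1$ on $D$, no sections, and $\chi(\cN)=-1$. Since $\cV^*$ has no cohomology, restriction gives an isomorphism
$$\Ext^1(\cN,\cV)=H^1(\cV^*(D))\cong H^1(\cV^*(D)|_D)=\Ext^1_D(\cN|_D,\cV|_D).$$
This group is nonzero because $\cV^*(D)|_D$ has degree $-1$. Let
$$0\to\cV\to\cE\to\cN\to0$$
be a nonsplit extension. It does not split on $D$. Therefore $\cE|_D$, which has rank $3$ and degree $2$, has no line subbundle of positive degree and no line quotient of nonpositive degree. So $\cE|_D$ is stable. Hence $\cE$ is slope stable for $D$, and so for ample $H$ near the ray of $D$.

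We have $\chi(\cN,\cV)=-1$ and $\chi(\cV,\cN)=\chi(\cV(K))=\chi(\cV^*)=0$, so $\chi(\cE,\cE)=1$. If $\cE'$ is any $\mu_H$-semistable sheaf of character $\bv=\ch\cE$, then $\Ext^2(\cE,\cE')=0$. Hence $\Hom(\cE,\cE')\neq0$, and $\cE'\cong\cE$ by stability. Thus $\cE$ is the only sheaf in $\cM_{X,H}(\bv)$.

Now $\chi(\cE)=0$, while $H^0(\cE)$ is spanned by the nowhere vanishing section in \eqref{eq-V}. So weak Brill-Noether fails. On the other hand, $\chi(\cE(-C))\leq h^0(\cE(-C))=0$ for every nonzero $C\in\Sigma(\bv)$, so $e(\bv)=0$.

Finally, blow up further points of $D$ and pull back $\cE$. The surface remains anticanonical, and the bundle is slope stable for polarizations near the pullback of $H$. Its cohomology and $\chi(\cE,\cE)$ are unchanged, and its section still vanishes nowhere. The last two paragraphs then apply again. This proves Theorem \ref{thm-sharp}(2) for every $d\leq0$.
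\end{example}

\end{document}
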